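\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Asymptotic Stability Without Local Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every normal unit-preserving completely positive map $P$ on a von Neumann algebra there is a canonical quasiautomorphism $Q$ such that $\rho\circ P^n-\rho\circ Q^n$ tends to zero for every normal state $\rho$, apart from mass that escapes from the predual. No compactness hypothesis is made, and no invariant state or weight is required. The norm convergence that Arveson proved for locally finite maps is a special case. There is a corresponding theorem for one-parameter semigroups.

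On $\mathcal B(H)$ the result is a noncommutative form of the limit theorem for countable Markov chains, including its transient and null recurrent cases.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Our aim is to remove the hypothesis from Arveson's stability theorem for completely positive maps on von Neumann algebras. We begin by recalling that theorem.

By a {\em UCP map} we mean a normal unit-preserving completely positive map of a von Neumann algebra $M$ into itself. Compositions are written by juxtaposition, so that $\rho P=\rho\circ P$ for $\rho\in M_*$. A {\em quasiautomorphism} of $M$ is a map of the form
$$
Q=\iota\beta\theta,
$$
where $\beta$ is a $*$-automorphism of a von Neumann algebra $A$, and $\theta:M\to A$, $\iota:A\to M$ are normal completely positive contractions with $\theta\iota=\id_A$. We call $E=\iota\theta$ the {\em idempotent} of $Q$. This is the normal version of \cite[Definition 3.3]{Arv}; we do not insist that $Q(1)=1$, and we allow $A=0$.

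A UCP map $P$ is {\em locally finite} if every orbit $\{\rho P^n\}$ in $M_*$ is relatively norm compact. Theorem 5.4 of \cite{Arv} asserts that such a map determines a unique quasiautomorphism $Q$ for which
\begin{equation}\label{Eq:norm}
\lim_{n\to\infty}\|\rho P^n-\rho Q^n\|=0,\qquad \rho\in M_*.
\end{equation}
It is also shown there that (\ref{Eq:norm}) can fail for general $P$. In fact it fails for a random walk on $\mathbb Z$, whose mass drifts out of every finite set. Countable Markov chains nevertheless obey a limit theorem with no hypothesis \cite{EFP}: the transition probabilities into transient and null recurrent states tend to zero, and the remaining ones are asymptotically periodic. We show that there is such a theorem for all UCP maps. Lost mass is represented by the singular functionals on $M$, and the mode of convergence is modelled on the biting convergence of \cite{BC}.

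\begin{defn}\label{def:vague}
A bounded sequence in $M_*$ tends to zero {\em vaguely} if every subsequence has a further subsequence all of whose weak$^*$ cluster points in $M^*$ are singular.
\end{defn}

Such sequences form a linear space. For $M=\mathcal B(H)$ the condition means convergence to zero on every compact operator. For a relatively weakly compact sequence it means weak convergence to zero. Our main result is the following.

\begin{thm}\label{thmA}
For every UCP map $P$ on a von Neumann algebra $M$ there is a quasiautomorphism $Q$, with idempotent $E$, such that $Q=PE=EP$ and
$$
\rho P^n-\rho Q^n\to0\quad\text{vaguely},\qquad \rho\in M_*.
$$
\end{thm}

Theorem \ref{thm:main} is a more precise statement, in which $Q$ is characterized uniquely. It follows that (\ref{Eq:norm}) holds for any individual $\rho$ whose orbit has one norm convergent subsequence, and this contains the norm convergence of \cite[Theorem 5.4]{Arv}. On type $I$ factors one can say exactly which states satisfy (\ref{Eq:norm}).

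\begin{thm}\label{thmB}
Let $P$ be a UCP map on $\mathcal B(H)$, and let $Q$ be the quasiautomorphism of Theorem \ref{thm:main}. Then $P^n(a)-Q^n(a)\to0$ weak$^*$ for every compact operator $a$, and a normal state $\rho$ satisfies (\ref{Eq:norm}) if and only if $\rho(Q(1))=1$. If $P$ is irreducible and has no invariant normal state, then $P^n(a)\to0$ weak$^*$ for every compact $a$.
\end{thm}

Let us compare this with earlier work. Arveson later dispensed with local finiteness by changing the conclusion \cite{ArvLift}; see also \cite{AS}. His asymptotic lift is a $W^*$-dynamical system that determines the numbers $\lim_n\|\rho P^n\|$. It need not embed in $M$, and it does not approximate the functionals $\rho P^n$ themselves.

The closest ancestor of Theorem \ref{thmA} is Foguel's theorem that the powers of a Hilbert space contraction tend weakly to zero off its unitary part \cite{Fog63}, together with its application to Markov operators that have a $\sigma$-finite subinvariant measure \cite{Fog69}. Noncommutative decompositions into a reversible part and a decaying part were obtained in \cite{BGKS, CJ, Hel, Pan, Sto}, in the presence of faithful invariant states or families of states. The relaxation of irreducible semigroups that have an invariant state is treated in \cite{FG}. We claim no novelty for those cases. Without an invariant state, the general results known to us concern Ces\`aro means; see \cite{FV, GK}. We know of no earlier form of Theorem \ref{thmA}, even for commutative $M$, or of the last assertion of Theorem \ref{thmB}. The companion theorem for $C^*$-algebras, \cite[Theorem 4.1]{Arv}, is not considered here.

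In Foguel's argument the invariant measure provides a Hilbert space, and hence an adjoint that reverses the dynamics. Our main task is to construct a substitute for that adjoint. This is a single UCP map $R$, on a suitable corner of $M$, for which $\|\rho P^{n+1}R-\rho P^n\|\to0$. The relation is linear in $\rho P^n$, so it passes to weak$^*$ limits. The map $R$ is assembled from recovery maps of Petz that live in ultrapowers of $M$.

Section \ref{S:suff} contains an asymptotic form of Petz's criterion for sufficiency. The corner is introduced in Section \ref{S:limit}, the map $R$ is constructed in Section \ref{S:full}, and Theorem \ref{thmA} is proved in Section \ref{S:main}. Sections \ref{S:atomic} and \ref{S:semig} treat atomic algebras and semigroups. The last section shows that the mode of convergence cannot be improved to weak convergence.

\section{Asymptotic Sufficiency}\label{S:suff}

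Throughout, $P$ is a UCP map on $M$ and $\rho_n=\rho P^n$. We write $s(\cdot)$ for support projections, and $p\rho p$ for the functional $a\mapsto\rho(pap)$.

We use the standard form $L^2(M)$, viewed as an $M$-bimodule \cite[Chapter IX]{Tak}. Every $\rho\in M_*^+$ has a unique representative $\rho^{1/2}$ in the natural cone, and
$$
\rho(a)=\ip{a\rho^{1/2}}{\rho^{1/2}}=\ip{\rho^{1/2}a}{\rho^{1/2}},\qquad
\overline{M\rho^{1/2}}=L^2(M)s(\rho).
$$
The number $\ip{\rho^{1/2}}{\sigma^{1/2}}$ is nonnegative, and it vanishes exactly when the supports are orthogonal. We also use the Powers--St\o rmer inequality
\begin{equation}\label{Eq:PS}
\|\rho^{1/2}-\sigma^{1/2}\|^2\leq\|\rho-\sigma\|,
\end{equation}
and the identification $L^2(pMp)=pL^2(M)p$. An operator that intertwines left actions of $M$ will be called {\em left linear}. The left linear operators on $L^2(M)$ are the right multiplications.

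Let $\mathcal H$ be the Hilbert space obtained from $M\odot L^2(M)$ and the form
$$
\ip{a\otimes\xi}{b\otimes\eta}=\ip{P(b^*a)\xi}{\eta}.
$$
It is a normal $M$-bimodule. The map $V\xi=1\otimes\xi$ is an isometry that intertwines the right actions, and $V^*aV=P(a)$. For $\varphi\in M_*^+$ the formula
$$
W_\varphi(a\varphi_1^{1/2})=aV\varphi^{1/2},\qquad a\in M,
$$
defines a left linear partial isometry $W_\varphi:L^2(M)\to\mathcal H$ with initial space $L^2(M)s(\varphi_1)$.

Part (i) of the next result is well known, and the method of proof is that of Petz \cite{Petz85, Petz88}. Part (ii) is the asymptotic version that we need.

\begin{prop}\label{prop:petz}
Let $\rho,\varphi\in M_*^+$.
\begin{enumerate}
\item[(i)] One has $\ip{\rho_1^{1/2}}{\varphi_1^{1/2}}\geq\ip{\rho^{1/2}}{\varphi^{1/2}}$. If equality holds and $s(\rho)\leq s(\varphi)$, then $W_\varphi\rho_1^{1/2}=V\rho^{1/2}$.
\item[(ii)] For every $x\in M$ with $P(x)=x$,
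$$
\lim_{n\to\infty}\|W_{\varphi_n}(\rho_{n+1}^{1/2}x)-V(\rho_n^{1/2}x\,s(\varphi_n))\|=0.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $s_n=s(\varphi_n)$, and let $\Delta_n$ be the relative modular operator of $\rho_n$ and $\varphi_n$. It is the positive self-adjoint operator on $L^2(M)s_n$ for which $M\varphi_n^{1/2}$ is a core of $\Delta_n^{1/2}$ and
$$
\Delta_n^{1/2}(a\varphi_n^{1/2})=\rho_n^{1/2}as_n .
$$
The contraction $T_n=V^*W_{\varphi_n}$ sends $a\varphi_{n+1}^{1/2}$ to $P(a)\varphi_n^{1/2}$. Here we may assume that $a=as_{n+1}$, and then the Schwarz inequality gives
$$
\|\rho_n^{1/2}P(a)s_n\|^2\leq\rho_{n+1}(aa^*)=\|\rho_{n+1}^{1/2}as_{n+1}\|^2 .
$$
Hence $\|\Delta_n^{1/2}T_n\zeta\|\leq\|\Delta_{n+1}^{1/2}\zeta\|$ on the domain of $\Delta_{n+1}^{1/2}$. For $t>0$ put $h_t(\lambda)=t\lambda/(t+\lambda)$. Every positive self-adjoint operator $\Delta$ satisfies
$$
\ip{h_t(\Delta)\zeta}{\zeta}=\inf_{\xi}\left(t\|\zeta-\xi\|^2+\|\Delta^{1/2}\xi\|^2\right),
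$$
and therefore
\begin{equation}\label{Eq:mono}
\ip{h_t(\Delta_n)T_n\zeta}{T_n\zeta}\leq\ip{h_t(\Delta_{n+1})\zeta}{\zeta}.
\end{equation}
Since $\lambda^{1/2}=\pi^{-1}\int_0^\infty h_t(\lambda)t^{-3/2}\,dt$, it follows that the form
$$
q_n(\zeta,\xi)=\ip{\Delta_{n+1}^{1/4}\zeta}{\Delta_{n+1}^{1/4}\xi}-\ip{\Delta_n^{1/4}T_n\zeta}{\Delta_n^{1/4}T_n\xi}
$$
is defined and positive on the domain of $\Delta_{n+1}^{1/4}$.

Now fix $x$ with $P(x)=x$. Put $\zeta_n=x\varphi_n^{1/2}$ and $u_n=\Delta_n^{1/2}\zeta_n=\rho_n^{1/2}xs_n$, so that $T_n\zeta_{n+1}=\zeta_n$ and $\|u_n\|\leq C=\|x\|\,\|\rho\|^{1/2}$. The numbers
$$
\gamma_n=q_n(\zeta_{n+1},\zeta_{n+1})=\ip{u_{n+1}}{\zeta_{n+1}}-\ip{u_n}{\zeta_n}
$$
are nonnegative and have bounded partial sums, so $\gamma_n\to0$. For $x=1$, the relation $\gamma_0\geq0$ is the inequality in (i). By (\ref{Eq:mono}), $g(n,t)=\ip{h_t(\Delta_n)\zeta_n}{\zeta_n}$ increases in both variables, and $\sup_tg(n,t)=\|u_n\|^2$. Thus $\|u_n\|$ increases with $n$, and
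\begin{equation}\label{Eq:ui}
\|u_n\|^2-g(n,t)\to0\qquad\text{as }\min(n,t)\to\infty.
\end{equation}

Given $n$ and $t$, let $v=1_{[0,t]}(\Delta_{n+1})u_{n+1}$ and $\epsilon=\|u_{n+1}-v\|^2$. Since $\lambda\leq2(\lambda-h_t(\lambda))$ for $\lambda\geq t$, we have $\epsilon\leq2(\|u_{n+1}\|^2-g(n+1,t))$. The Cauchy--Schwarz inequality for $q_n$ gives
$$
\left|\,\|v\|^2-\ip{Vu_n}{W_{\varphi_n}v}\right|=|q_n(\zeta_{n+1},v)|\leq Ct^{1/4}\gamma_n^{1/2}.
$$
Using $\|u_n\|^2\leq\|u_{n+1}\|^2=\|v\|^2+\epsilon$, we obtain $\|Vu_n-W_{\varphi_n}v\|^2\leq\epsilon+2Ct^{1/4}\gamma_n^{1/2}$. Hence
$$
\|Vu_n-W_{\varphi_n}u_{n+1}\|\leq\epsilon^{1/2}+(\epsilon+2Ct^{1/4}\gamma_n^{1/2})^{1/2}.
$$
Note that $W_{\varphi_n}u_{n+1}=W_{\varphi_n}(\rho_{n+1}^{1/2}x)$. Letting $n\to\infty$ and then $t\to\infty$ proves (ii), by (\ref{Eq:ui}). If $x=1$ and $\gamma_0=0$, taking $n=0$ and letting $t\to\infty$ completes the proof of (i).
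\end{proof}

\begin{defn}
A {\em bilateral orbit} is a sequence $(\varphi_k)_{k\in\mathbb Z}$ in $M_*^+$ with $\varphi_kP=\varphi_{k+1}$. It is {\em reversible} if there is a UCP map $S$ with $\varphi_{k+1}S=\varphi_k$ for all $k$. It is {\em lossless} if equality holds in Proposition \ref{prop:petz}(i) for every pair of finite positive linear combinations of the $\varphi_k$.
\end{defn}

A reversible orbit is lossless, as one sees by applying Proposition \ref{prop:petz}(i) to both $P$ and $S$.

\begin{cor}\label{cor:lossless}
Let $(\varphi_k)$ be a lossless orbit and let $s=\sup_ks(\varphi_k)$. Then $P(s)\geq s$, and there is a left linear contraction $W:L^2(M)\to\mathcal H$ such that $W\varphi_{k+1}^{1/2}=V\varphi_k^{1/2}$ for all $k$, and
\begin{equation}\label{Eq:W}
W(\rho_{n+1}^{1/2}x)-V(\rho_n^{1/2}xs)\to0,\qquad
W^*V(\rho_n^{1/2}x)-\rho_{n+1}^{1/2}xs\to0
\end{equation}
in norm, whenever $\rho\in M_*^+$ and $P(x)=x$.
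\end{cor}

\begin{proof}
Put $\phi=\sum_k2^{-|k|}\varphi_k$ and $W=W_\phi$. Each $\phi_n$ has support $s$. In particular $\phi(P(1-s))=0$, so that $P(s)\geq s$. By (\ref{Eq:PS}), losslessness extends to norm limits of positive combinations. Proposition \ref{prop:petz}(i) therefore gives $W\varphi_{k+1}^{1/2}=V\varphi_k^{1/2}$ and $W\phi_{n+1}^{1/2}=V\phi_n^{1/2}$. The latter identity says that $W_{\phi_n}=W$ for every $n$. So the first relation in (\ref{Eq:W}) is Proposition \ref{prop:petz}(ii).

To get the second, apply $W^*$ to the first. The operator $W^*W$ is right multiplication by $s$. Moreover $W^*V$ vanishes on $L^2(M)(1-s)$, because $V^*W$ has its range in $L^2(M)s$.
\end{proof}

\section{The Limit Projection}\label{S:limit}

Every functional on $M$ is uniquely the sum of a normal part and a singular part. This decomposition is linear and bounded, and it commutes with $\Psi\mapsto p\Psi p$. For $\Psi\geq0$, the normal part is the largest normal positive functional dominated by $\Psi$ \cite[Section III.2]{Tak}. We first relate vague convergence to weak convergence in $L^2(M)$.

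\begin{lem}\label{lem:null}
Let $(\omega_n)$ be a bounded sequence in $M_*^+$, and let $r$ be a projection such that $r\omega_n^{1/2}\to0$ weakly. Then:
\begin{enumerate}
\item[(i)] There are contractions $z_n\in M$ such that $z_nz_n^*\to0$ weak$^*$ and $\|(r-z_n)\omega_n^{1/2}\|\to0$.
\item[(ii)] $\omega_n-(1-r)\omega_n(1-r)\to0$ vaguely.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\|\omega_n\|\leq1$. Let $\sigma=\sum_n2^{-n}r\omega_nr$ and $e=s(\sigma)$. Then $e\leq r$, $r\omega_n^{1/2}=e\omega_n^{1/2}$, and $\ip{\omega_n^{1/2}}{\sigma^{1/2}}\to0$. If $f_n$ is the support of the positive part of $\omega_n-\sigma$, then
$$
\|\omega_n-\sigma\|=\|\omega_n\|+\|\sigma\|-2\omega_n(1-f_n)-2\sigma(f_n).
$$
So (\ref{Eq:PS}) yields $\omega_n(1-f_n)+\sigma(f_n)\leq\ip{\omega_n^{1/2}}{\sigma^{1/2}}\to0$. Since $\sigma$ is faithful on $eMe$, the operators $z_n=ef_n$ satisfy (i).

For (ii), start with any subsequence and pass to a further one, which we relabel, such that $\sum_n\sigma(z_nz_n^*)<\infty$. Let $\Psi$ be a weak$^*$ cluster point of $(\omega_n)$, with normal part $\psi$. Fix $\epsilon>0$, let $t_{k,l}=\sum_{n=k}^lz_nz_n^*$, and let $b_k\in eMe$ be the increasing limit of $t_{k,l}(\epsilon+t_{k,l})^{-1}$ as $l\to\infty$. Then $\sigma(b_k)\leq\epsilon^{-1}\sum_{n\geq k}\sigma(z_nz_n^*)$, so $b_k\to0$ weak$^*$. For $n\geq k$ we have
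$$
0\leq r-b_k\leq\epsilon(\epsilon+z_nz_n^*)^{-1},\qquad\text{hence}\qquad z_n^*(r-b_k)z_n\leq\epsilon .
$$
By (i), $\limsup_n\omega_n(r-b_k)\leq\epsilon$, and so $\psi(r-b_k)\leq\epsilon$. Letting $k\to\infty$ and $\epsilon\to0$, we find that $\psi(r)=0$. Thus $\Psi-(1-r)\Psi(1-r)$ has normal part zero.
\end{proof}

\begin{defn}
A {\em limit vector} of $P$ is a weak cluster point of a sequence $(\rho_n^{1/2})$, where $\rho\in M_*^+$. The {\em limit projection} of $P$ is the smallest projection $p\in M$ such that $p\eta=\eta$ for every limit vector $\eta$. We say that $P$ is {\em full} if $p=1$.
\end{defn}

For a countable Markov chain, $p$ is the indicator of the set of positive recurrent states. In general $p$ can be larger than the supremum of the supports of the invariant normal states; see Section \ref{S:ex}. By definition $(1-p)\rho_n^{1/2}\to0$ weakly, so Lemma \ref{lem:null} gives
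\begin{equation}\label{Eq:escape}
\rho_n-p\rho_np\to0\quad\text{vaguely},\qquad\rho\in M_*.
\end{equation}

\begin{lem}\label{lem:sub}
If $G$ is a UCP map that commutes with $P$, then $G(p)\geq p$.
\end{lem}

\begin{proof}
Let $r=1-p$ and $\rho\in M_*^+$. Apply Lemma \ref{lem:null}(i) to $\omega_n=(\rho G)P^n=\rho_nG$. The Schwarz inequality gives
$$
\|G(r-z_n)\rho_n^{1/2}\|\leq\|(r-z_n)\omega_n^{1/2}\|\to0 .
$$
It also shows that $G(z_n)^*\to0$ strongly, since $G$ is normal. Hence $G(r)\rho_n^{1/2}\to0$ weakly. So $G(r)$ annihilates every limit vector. It follows that $G(r)p=0$ and $G(r)\leq r$.
\end{proof}

In particular $P(p)\geq p$, and $P_p(a)=pP(a)p$ defines a UCP map on $pMp$. We identify the predual of $pMp$ with the functionals $\rho=p\rho p$ in $M_*$. For these we have $\rho P=\rho P_p$.

\begin{prop}\label{prop:corner}
Let $\rho\in M_*^+$ and $\delta_k=\lim_n\rho_n(p)-\rho_k(p)$. Then $\delta_k\to0$ and
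\begin{equation}\label{Eq:absorb}
\|p\rho_{k+j}p-(p\rho_kp)P^j\|\leq2(\|\rho\|\delta_k)^{1/2},\qquad j,k\geq0.
\end{equation}
Moreover, $P_p$ is full.
\end{prop}

\begin{proof}
The sequence $\rho_n(p)$ increases, so $\delta_k\to0$. Let $V_j$ be the isometry associated with $P^j$ as in Section \ref{S:suff}, and let $\xi=\rho_k^{1/2}$. The two functionals in (\ref{Eq:absorb}) are the vector functionals of $pV_j\xi$ and $V_jp\xi$ for the left action. Since $0\leq P^j(p)-p\leq1-p$, we have $(1-p)V_jp=0$ and
$$
\|pV_j\xi-V_jp\xi\|^2=\|pV_j(1-p)\xi\|^2=\rho_k(P^j(p)-p)\leq\delta_k .
$$
This proves (\ref{Eq:absorb}).

Let $p-r$ be the limit projection of $P_p$, and let $\sigma\in M_*^+$ be supported by $r$. Proposition \ref{prop:petz}(i), applied to the UCP map $a\mapsto pap+(1-p)a(1-p)$, gives
$$
0\leq\ip{\rho_n^{1/2}}{\sigma^{1/2}}\leq\ip{(p\rho_np)^{1/2}}{\sigma^{1/2}}.
$$
For fixed $k$, the inner product of $((p\rho_kp)P^{n-k})^{1/2}$ with $\sigma^{1/2}$ tends to zero. So the right side above tends to zero, by (\ref{Eq:absorb}) and (\ref{Eq:PS}). Every limit vector $\eta$ of $P$ lies in the natural cone, and we have shown that it is orthogonal to $\sigma^{1/2}$. Hence $s(\sigma)\eta=0$ for all such $\sigma$, so that $r\eta=0$. Thus $r\leq1-p$, and $r=0$.
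\end{proof}

\section{Full Maps}\label{S:full}

In this section $P$ is assumed to be full, and $N=\{x\in M:P(x)=x\}$. Fullness turns certain asymptotic relations into exact ones.

\begin{lem}\label{lem:exact}
\begin{enumerate}
\item[(i)] If $d\geq0$ and $P^n(d)\to0$ weak$^*$, then $d=0$.
\item[(ii)] If $x=x^*$ and $P(x)\geq x$, then $x\in N$. The space $N$ is a von Neumann subalgebra of $M$.
\item[(iii)] If $Z$ is a bounded left linear operator from $L^2(M)$ to $L^2(M)$ or $\mathcal H$, and $\|Z\rho_n^{1/2}\|\to0$ for all $\rho\in M_*^+$, then $Z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $\|d^{1/2}\rho_n^{1/2}\|\to0$, so $d$ annihilates every limit vector and $d=0$. For (ii), apply (i) to $d=P(x)-x$, noting that $\sum_nP^n(d)$ has bounded partial sums. If $x\in N$ then $P(x^*x)\geq x^*x$, hence $x^*x\in N$, and $N$ is an algebra by polarization. In (iii), $Z^*Z$ is right multiplication by some $d\geq0$ with $\rho_n(d)\to0$, and (i) applies.
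\end{proof}

The next proposition is the central step. Its proof uses the following theorem of Groh and Raynaud \cite{Groh, Ray}; see also \cite[Section 3]{AH}. {\em Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The Banach space ultrapower $(M_*)_{\mathcal U}$ is the predual of a von Neumann algebra $\mathcal M$, in which the classes of bounded sequences from $M$ form a weak$^*$-dense $*$-subalgebra. The standard space $L^2(\mathcal M)$ is the Hilbert space ultrapower of $L^2(M)$. The pairing, the two module actions of such sequences, and the map $\omega\mapsto\omega^{1/2}$ are all computed coordinatewise.}

\begin{prop}\label{prop:U}
There is a left linear isometry $U:L^2(M)\to\mathcal H$ such that
\begin{equation}\label{Eq:U}
\lim_{n\to\infty}\|U(\rho_{n+1}^{1/2}y)-V(\rho_n^{1/2}y)\|=0,\qquad\rho\in M_*^+,\quad y\in N.
\end{equation}
\end{prop}

\begin{proof}
Call a pair $(Z,c)$ {\em admissible} if $Z:L^2(M)\to\mathcal H$ is a left linear contraction, $c$ is a positive element of $N$, and
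\begin{equation}\label{Eq:adm}
Z(\rho_{n+1}^{1/2}x)-V(\rho_n^{1/2}xc)\to0,\qquad
Z^*V(\rho_n^{1/2}x)-\rho_{n+1}^{1/2}xc\to0
\end{equation}
in norm, for all $\rho\in M_*^+$ and $x\in N$. We claim that for every limit vector $\eta$ there is an admissible pair with $s(c)\eta=\eta$.

Write $\eta$ as the weak limit of $(\sigma P^m)^{1/2}$ along a free ultrafilter $\mathcal U$, where $\sigma\in M_*^+$, and form $\mathcal M$. We identify $M$, $M_*$ and $L^2(M)$ with the constant sequences. Let $\mathcal P$ be the adjoint of the ultrapower of $\rho\mapsto\rho P$. It is a UCP map on $\mathcal M$ that extends $P$. Let $\mathcal E:\mathcal M\to M$ be the adjoint of the inclusion $M_*\subseteq\mathcal M_*$. It is a normal positive $M$-bimodule map, and $\mathcal E\mathcal P=P\mathcal E$. If $\Pi$ is the orthogonal projection of $L^2(\mathcal M)$ onto $L^2(M)$, then
$$
\Pi(b\xi)=\mathcal E(b)\xi,\qquad\Pi(\xi b)=\xi\mathcal E(b),\qquad b\in\mathcal M,\quad\xi\in L^2(M).
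$$
Let $\mathcal V$ be the isometry associated with $\mathcal P$. The space $\mathcal H$ embeds isometrically in the bimodule of $\mathcal P$ by $a\otimes\xi\mapsto a\otimes\xi$. Let $\Pi'$ be the orthogonal projection onto it. Then $\Pi'$ commutes with the left action of $M$. Also $\Pi'\mathcal V=V\Pi$, because $\ip{\mathcal V\zeta}{a\otimes\xi}=\ip{\zeta}{P(a)\xi}$ for $\zeta\in L^2(\mathcal M)$, $a\in M$ and $\xi\in L^2(M)$.

The functionals $\varphi_k=(\sigma P^{m+k})_m\in\mathcal M_*$, $k\in\mathbb Z$, form a bilateral orbit for $\mathcal P$, and this orbit is lossless. Indeed, two finite positive combinations of the $\varphi_k$ have the form $(\omega P^{m-j})_m$ and $(\omega'P^{m-j})_m$, with $\omega,\omega'\in M_*^+$. The inner product of their square roots is the limit of the increasing sequence $\ip{(\omega P^m)^{1/2}}{(\omega'P^m)^{1/2}}$, and that limit is unchanged by a shift.

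Let $s\in\mathcal M$ and $W$ be given by Corollary \ref{cor:lossless} for this orbit, and put
$$
c=\mathcal E(s),\qquad Z=\Pi'W\restriction_{L^2(M)}.
$$
Then $P(c)=\mathcal E\mathcal P(s)\geq c$, so $c\in N$ by Lemma \ref{lem:exact}(ii). Use (\ref{Eq:W}) in $\mathcal M$ with constant $\rho$ and $x$, and apply $\Pi'$ and $\Pi$ to the two relations respectively. The result is (\ref{Eq:adm}). Finally let $r=1-s(c)$. For $\xi\in L^2(M)$ we have $\|sr\xi\|^2=\ip{rcr\xi}{\xi}=0$, hence
$$
\ip{r\eta}{\xi}=\ip{\varphi_0^{1/2}}{r\xi}=\ip{\varphi_0^{1/2}}{sr\xi}=0 .
$$
This proves the claim. Since $P$ is full, the supports of the elements $c$ that occur in admissible pairs have supremum $1$.

Let $(Z,c)$ and $(Z',c')$ be admissible. The first relation of (\ref{Eq:adm}) for $Z$ with $x=1$, and the second for $Z'$ with $x=c$, give
$$
Z'^*Z\rho_{n+1}^{1/2}-\rho_{n+1}^{1/2}cc'\to0 .
$$
By Lemma \ref{lem:exact}(iii), $Z'^*Z$ is right multiplication by $cc'$. In other words $\ip{Z\xi}{Z'\xi'}=\ip{\xi c}{\xi'c'}$ for all $\xi,\xi'$. The vectors $\xi c$ span a dense subspace of $L^2(M)$. So there is a left linear isometry $U$ with $U(\xi c)=Z\xi$ for all admissible pairs.

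The elements $y\in N$ that satisfy (\ref{Eq:U}) for all $\rho$ form a linear space. By (\ref{Eq:adm}) it contains the left ideal of $N$ generated by the elements $c$, and this ideal is weak$^*$ dense in $N$. The space is closed in the $\sigma$-strong$^*$ topology, because $\|\rho_n^{1/2}y\|^2=\rho(yy^*)$ for all $n$. It is therefore weak$^*$ closed, and equals $N$.
\end{proof}

\begin{thm}\label{thm:full}
Let $P$ be full. There is a faithful normal conditional expectation $F$ of $M$ onto a von Neumann subalgebra $A$ with the following properties.
\begin{enumerate}
\item[(i)] $PF=FP$, and $P$ restricts to a $*$-automorphism $\beta$ of $A$.
\item[(ii)] For $\rho\in M_*$, every weak$^*$ cluster point of $\rho P^n-\rho FP^n$ is singular.
\item[(iii)] For $\rho\in M_*^+$, the following are equivalent: $\rho F=\rho$; $\rho$ lies on a reversible orbit; $\rho$ lies on a lossless orbit.
\end{enumerate}
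\end{thm}

\begin{proof}
For $b\in M$ the operator $\xi\mapsto U^*((U\xi)b)$ is left linear, so it is right multiplication by an element $R(b)\in M$. This defines a UCP map $R$. The vector functionals of $U\rho_{n+1}^{1/2}$ and $V\rho_n^{1/2}$ for the right action are $\rho_{n+1}R$ and $\rho_n$. Hence (\ref{Eq:U}) gives
\begin{equation}\label{Eq:R}
\lim_{n\to\infty}\|\rho_{n+1}R-\rho_n\|=0,\qquad\rho\in M_*^+.
\end{equation}

Let $\rho\in M_*^+$ and let $\mathcal U$ be a free ultrafilter. For $k\in\mathbb Z$, let $\Psi_k$ be the weak$^*$ limit of $\rho_{n+k}$ along $\mathcal U$, and let $\psi_k$ be its normal part. Then $\Psi_kP=\Psi_{k+1}$, and $\Psi_{k+1}R=\Psi_k$ by (\ref{Eq:R}). Since $P$ and $R$ are normal, $\psi_kP\leq\psi_{k+1}$ and $\psi_{k+1}R\leq\psi_k$. Since they are unital, both inequalities are equalities:
\begin{equation}\label{Eq:psi}
\psi_kP=\psi_{k+1},\qquad\psi_{k+1}R=\psi_k .
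\end{equation}
Let $\mathcal F$ be the set of all functionals $\psi_0$ obtained in this way. If $\eta$ is the weak limit of $\rho_n^{1/2}$ along $\mathcal U$, then $\Psi_0(a)\geq\ip{a\eta}{\eta}$ for $a\geq0$, so $\psi_0$ dominates the vector functional of $\eta$. As $P$ is full, the family $\mathcal F$ is faithful.

Let $\mathcal G$ be the semigroup of all words in $P$ and $R$ in which the two letters occur equally often. By (\ref{Eq:psi}), $\mathcal G$ fixes every element of $\mathcal F$. The mean ergodic theorem of \cite{KN} applies to any semigroup of UCP maps with a faithful family of invariant normal states. It provides a faithful normal conditional expectation $F$ in the point-weak$^*$ closed convex hull $\overline{\mathcal G}$ of $\mathcal G$, such that $FG=GF=F$ for $G\in\mathcal G$. These identities extend to $G\in\overline{\mathcal G}$. Put $A=F(M)$.

The maps $PR$, $RP$, $PFR$ and $RFP$ all belong to $\overline{\mathcal G}$. Hence
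$$
PF=P(RFP)F=(PR)FPF=FPF,
$$
$$
FP=F(PFR)P=FPF(RP)=FPF .
$$
So $F$ commutes with $P$, and by symmetry with $R$. The restrictions of $P$ and $R$ to $A$ are mutually inverse UCP maps, hence $*$-automorphisms. This proves (i).

For (ii), fix $\mathcal U$ and define $h\in M^+$ by letting $\rho(h)$ be the value at $1$ of the normal part of $\lim_{\mathcal U}\rho_n$. Let $\rho\geq0$ and $\Psi=\lim_{\mathcal U}\rho_n$, so that $\Psi F=\lim_{\mathcal U}\rho FP^n$. Let $\psi$ and $\psi'$ be the normal parts of $\Psi$ and $\Psi F$. Since $\psi\in\mathcal F$, we have $\psi=\psi F\leq\Psi F$, and so $\psi\leq\psi'$. Evaluating at $1$ gives $\rho(h)\leq\rho(F(h))$. As $\rho$ was arbitrary, $F(h)\geq h$, and faithfulness of $F$ forces $F(h)=h$. Thus $\psi'(1)=\psi(1)$, hence $\psi'=\psi$, and $\Psi-\Psi F$ is singular. Assertion (ii) follows by linearity.

For (iii), suppose that $\rho F=\rho$. Then $(\rho\beta^kF)_{k\in\mathbb Z}$ is a bilateral orbit through $\rho$ that is reversed by $\beta^{-1}F$, and reversible orbits are lossless. Conversely, let $(\varphi_k)$ be a lossless orbit, with $s$ and $W$ as in Corollary \ref{cor:lossless}. By Lemma \ref{lem:exact}(ii), $s\in N$. Compare (\ref{Eq:W}) for $x=1$ with (\ref{Eq:U}) for $y=s$. Lemma \ref{lem:exact}(iii) then shows that $W\xi=U(\xi s)$ for all $\xi$. Hence $U\varphi_{k+1}^{1/2}=V\varphi_k^{1/2}$, and so $\varphi_{k+1}R=\varphi_k$. Thus $\mathcal G$ fixes each $\varphi_k$, and so does $F$.
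\end{proof}

\section{The Stability Theorem}\label{S:main}

We now return to an arbitrary UCP map. The following result contains Theorem \ref{thmA}.

\begin{thm}\label{thm:main}
Let $P$ be a UCP map on a von Neumann algebra $M$, with limit projection $p$. There is a unique quasiautomorphism $Q=PE=EP$ whose idempotent $E$ has these two properties:
\begin{enumerate}
\item[(a)] A functional $\rho\in M_*^+$ satisfies $\rho E=\rho$ if and only if it lies on a reversible orbit all of whose terms are supported by $p$.
\item[(b)] $E(1)=\lim_nP^n(p)$.
\end{enumerate}
For every $\rho\in M_*$, all weak$^*$ cluster points of $p\rho_np-\rho Q^n$ are singular, and
$$
\rho P^n-\rho Q^n\to0\quad\text{vaguely}.
$$
\end{thm}

\begin{proof}
If $p=0$ we take $Q=0$ and use (\ref{Eq:escape}). Otherwise let $F$, $A\subseteq pMp$ and $\beta$ be given by Theorem \ref{thm:full} for the full map $P_p$. Define $\theta:M\to A$ by $\theta(a)=F(pap)$. Then $\theta P=\beta\theta$. Consider the normal completely positive contractions
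$$
E_k=P^k\beta^{-k}\theta,\qquad k\geq0 .
$$
Let $\rho\in M_*^+$. The restriction of $(p\rho_kp)P^j$ to $A$ is $\rho_k\beta^j$, so (\ref{Eq:absorb}) gives
$$
\|\rho E_{k+j}-\rho E_k\|\leq2(\|\rho\|\delta_k)^{1/2}.
$$
Thus there is a normal completely positive contraction $E$ with $\|\rho E_k-\rho E\|\to0$ for all $\rho\in M_*$. We have
$$
\theta E_k=\theta,\qquad E_k\theta=E_k,\qquad E_{k+1}P=PE_k,\qquad E_k(1)=P^k(p).
$$
Let $\iota$ be the restriction of $E$ to $A$. Passing to the limit, we get $\theta\iota=\id_A$, $E=\iota\theta$, $EP=PE$, and (b). So $Q=EP=\iota\beta\theta$ is a quasiautomorphism.

The equation $\rho E=\rho$ is equivalent to $\rho\theta=\rho$, which says that $\rho$ is supported by $p$ and fixed by $F$. Such a $\rho\geq0$ lies on the orbit $(\rho\beta^k\theta)_{k\in\mathbb Z}$. This orbit is supported by $p$, and is reversed by the UCP map
\begin{equation}\label{Eq:S}
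S(a)=\beta^{-1}\theta(a)+(1-p)a(1-p).
\end{equation}
Conversely, a reversible orbit supported by $p$ is a lossless orbit for $P_p$, so $F$ fixes its terms by Theorem \ref{thm:full}(iii). This proves (a).

For $\rho\geq0$ and $n\geq k$ we have $\rho E_kP^n=(p\rho_kp)FP_p^{n-k}$. Hence
\begin{equation}\label{Eq:reduce}
\left\|(p\rho_np-\rho EP^n)-(p\rho_kp)(P_p^{n-k}-FP_p^{n-k})\right\|\leq4(\|\rho\|\delta_k)^{1/2}.
\end{equation}
The singular functionals form a norm closed subspace, and $\delta_k\to0$. So Theorem \ref{thm:full}(ii) implies that all cluster points of $p\rho_np-\rho Q^n$ are singular. Vague convergence now follows from (\ref{Eq:escape}), and both assertions extend to all of $M_*$ by linearity.

It remains to prove uniqueness. We first observe that for a completely positive contraction $G$ on $M$,
\begin{equation}\label{Eq:fix}
\theta G=\theta\quad\implies\quad G(x)p=x,\qquad x\in A .
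\end{equation}
Indeed, the Schwarz inequality and the bimodule property of $F$ give
$$
\theta\big((G(x)-x)^*(G(x)-x)\big)\leq\theta G(x^*x)-x^*\theta G(x)-\theta G(x)^*x+x^*x=0,
$$
and $F$ is faithful.

Now let $E'$ be a normal completely positive idempotent contraction that commutes with $P$ and satisfies (a) and (b). Then $E$ and $E'$ fix the same normal functionals, so $EE'=E$ and $E'E=E'$. Hence $\theta E'=\theta EE'=\theta$. By (\ref{Eq:fix}), $E'(x)=x+(1-p)E'(x)(1-p)\geq x$ for positive $x\in A$. Since $E=P^kE\beta^{-k}\theta$, it follows that
$$
E'(a)=E'E(a)=P^kE'\beta^{-k}\theta(a)\geq E_k(a),\qquad a\geq0 .
$$
Thus $E'-E$ is a positive map. It vanishes at $1$ by (b), and therefore $E'=E$.
\end{proof}

\begin{cor}\label{cor:norm}
Let $\rho\in M_*$.
\begin{enumerate}
\item[(i)] If $\{\rho P^n\}$ is relatively weakly compact, then $\rho P^n-\rho Q^n\to0$ weakly.
\item[(ii)] If $(\rho P^n)$ has a norm convergent subsequence, then $\|\rho P^n-\rho Q^n\|\to0$.
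\end{enumerate}
\end{cor}

\begin{proof}
The sequence $\rho P^n-\rho Q^n=\rho P^n(\id-E)$ tends to zero vaguely, and a functional that is both normal and singular is zero. This gives (i). In case (ii) it shows that a subsequence tends to zero in norm. The norms $\|\rho(\id-E)P^n\|$ decrease with $n$, so the whole sequence does too.
\end{proof}

If $P$ is locally finite then (ii) applies to every $\rho$. In that case $Q(1)=1$, and $Q$ is the quasiautomorphism of \cite[Theorem 5.4]{Arv}.

\section{Applications to Atomic Algebras}\label{S:atomic}

Suppose that $M$ is a direct sum of type $I$ factors, and let $\mathcal K$ be the norm closed ideal generated by its minimal projections. The singular functionals are those that vanish on $\mathcal K$, so vague convergence is pointwise convergence on $\mathcal K$. In this setting the escape of mass is the only obstruction to (\ref{Eq:norm}). Theorem \ref{thmB} follows from the two results of this section, since $Q(1)=E(1)$.

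\begin{thm}\label{thm:atomic}
Let $P$ be a UCP map on an atomic von Neumann algebra $M$. Then $A$ is a direct sum of type $I$ factors, which $\beta$ permutes in finite cycles. For every $\rho\in M_*$,
$$
\|p\rho_np-\rho Q^n\|\to0,\qquad\text{and}\qquad\rho P^n(a)-\rho Q^n(a)\to0,\quad a\in\mathcal K .
$$
If $\rho$ is a normal state and $\delta=1-\rho(E(1))$, then
$$
\delta\leq\|\rho P^n-\rho Q^n\|\leq2\delta^{1/2}+o(1).
$$
\end{thm}

\begin{proof}
Convergence on $\mathcal K$ is part of Theorem \ref{thm:main}. The lower bound is obtained by evaluating at $1$. The upper bound follows from the first limit, since $\|\rho_n-p\rho_np\|\leq2\rho_n(1-p)^{1/2}$ and $\rho_n(1-p)\to\delta$. For the remaining assertions we may assume that $P$ is full, by (\ref{Eq:reduce}). We must then describe $A$ and show that $\|\rho(\id-F)P^n\|\to0$.

The range of a normal conditional expectation on an atomic algebra is atomic \cite{Tom}. If a minimal central projection $z$ of $A$ had an infinite $\beta$-orbit, the projections $P^n(z)$ would be mutually orthogonal, contrary to Lemma \ref{lem:exact}(i). So $\beta$ permutes the summands of $A$ in finite cycles.

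In each cycle, say of length $d$, choose one summand. There $\beta^d=\Ad v$ for some unitary $v$. Let $u\in A$ be the unitary that equals $v^*$ on each chosen summand and $1$ on the others. Then $(\Ad u)\beta$ is periodic on each cycle, so it has a faithful family of invariant normal states $\omega$.

Put $P'=(\Ad u)P$. This map commutes with $F$, and the states $\omega F$ form a faithful $P'$-invariant family. In particular $P'$ is full. Order intervals in $M_*$ are norm compact: if $0\leq\sigma\leq\tau$ then $\|\sigma-f\sigma f\|\leq2(\|\tau\|\tau(1-f))^{1/2}$, and $f$ can be taken to be a finite sum of minimal projections. Functionals dominated by $P'$-invariant ones are dense in $M_*^+$, so $P'$ is locally finite. Let $F'$ be its conditional expectation. Corollary \ref{cor:norm} gives
\begin{equation}\label{Eq:twist}
\|\rho(\id-F')P'^n\|\to0,\qquad\rho\in M_*.
\end{equation}

We claim that $F'=F$. Since $P'$ commutes with $F$ and restricts to an automorphism of $A$, every positive functional fixed by $F$ lies on a reversible orbit for $P'$. Theorem \ref{thm:full}(iii) gives $FF'=F$, and then $F'F=F$ by (\ref{Eq:fix}). In particular $u\in F'(M)$. So $P=(\Ad u^*)P'$ commutes with $F'$ and restricts to an automorphism of $F'(M)$. The same argument with the roles reversed gives $F'F=F'$, which proves the claim.

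Finally, $A$ lies in the multiplicative domain of $P$, and $P(A)=A$. Hence $P'^n=P^n\Ad v_n$ for suitable unitaries $v_n\in A$. So $\|\sigma P'^n\|=\|\sigma P^n\|$ for every $\sigma\in M_*$, and (\ref{Eq:twist}) completes the proof.
\end{proof}

Recall that $P$ is {\em irreducible} if $0$ and $1$ are the only projections $e$ with $P(e)\geq e$. The following dichotomy extends the Perron--Frobenius theorem as discussed in \cite[Section 4]{Arv}. For maps with an invariant state, the cyclic structure in (ii) is known \cite{CJ}. The point is that (i) is the only alternative.

\begin{cor}\label{cor:irred}
Let $P$ be an irreducible UCP map on $\mathcal B(H)$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $P^n(a)\to0$ weak$^*$ for every compact operator $a$.
\item[(ii)] There are projections $e_i$ with sum $1$ and normal states $\omega_i$, indexed by $i\in\mathbb Z/d\mathbb Z$ for some $d\geq1$, such that $P(e_{i+1})=e_i$, $\omega_iP=\omega_{i+1}$, and
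$$
\lim_{n\to\infty}\Big\|\rho P^n-\sum_i\rho(e_i)\,\omega_{i+n}\Big\|=0,\qquad\rho\in\mathcal B(H)_*.
$$
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:sub}, $p$ is $0$ or $1$. If $p=0$ then $Q=0$ and (i) holds. If $p=1$, then $\beta$ fixes no nontrivial projection of $A$. So there is a single cycle, of length $d$, say. If a summand had dimension greater than one, it would contain a proper nonzero projection $f$ fixed by the inner automorphism $\beta^d$. Then $f+\beta(f)+\dots+\beta^{d-1}(f)$ would be a nontrivial fixed projection. Hence $A\cong\mathbb C^d$ and $F(a)=\sum_i\omega_i(a)e_i$, and (ii) follows from Theorem \ref{thm:atomic}. In case (ii) there is an invariant normal state, which excludes (i).
\end{proof}

\section{Semigroups}\label{S:semig}

Let $\{P_t:t\geq0\}$ be a semigroup of UCP maps on $M$ such that $P_0=\id$ and $t\mapsto\rho P_t$ is norm continuous for every $\rho\in M_*$.

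\begin{thm}\label{thm:semig}
Let $E$ be the idempotent associated with $P=P_1$ by Theorem \ref{thm:main}. Then $E$ commutes with every $P_t$, the maps $Q_t=P_tE$ form a semigroup of quasiautomorphisms, and $\rho P_{t_j}-\rho Q_{t_j}\to0$ vaguely whenever $\rho\in M_*$ and $t_j\to\infty$.
\end{thm}

\begin{proof}
Let $\mathcal R=\{\sigma\in M_*:\sigma E=\sigma\}$. The map $S$ of (\ref{Eq:S}) acts on $\mathcal R$ as the inverse of $P$. Fix $0\leq t\leq1$. By Lemma \ref{lem:sub}, $P_t(p)\geq p$. So if $(\varphi_k)$ is a bilateral orbit in $\mathcal R$, then $(\varphi_kP_t)$ is a bilateral orbit supported by $p$. It is reversed by $P_{1-t}S^2P_t$. Theorem \ref{thm:main}(a) now shows that $\mathcal RP_t\subseteq\mathcal R$. On $\mathcal R$, the map $P_t$ commutes with $P$ and hence with $S$.

It follows that $E'=P_tEP_{1-t}S$ is an idempotent that commutes with $P$, and that its fixed normal functionals are the elements of $\mathcal R$. Since $P_\tau(p)$ increases with $\tau$, we also have $E'(1)=P_tE(1)=E(1)$. The uniqueness argument in the proof of Theorem \ref{thm:main} gives $E'=E$. Hence $\rho EP_t=\rho P_tE\,P_{1-t}SP_t=\rho P_tE$ for all $\rho\in M_*$.

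Thus $E$ commutes with the semigroup, and $Q_t=\iota\beta_t\theta$ with $\beta_t=\theta P_t\iota$. The $\beta_t$ form a semigroup of completely positive contractions with $\beta_1=\beta$. So each has a completely positive contractive inverse, and is a $*$-automorphism.

Finally, write $t_j=n_j+\tau_j$ with $n_j\in\mathbb N$ and $0\leq\tau_j<1$. Every subsequence has a further one along which $\tau_j$ converges, say to $\tau$. Along it, $\rho P_{t_j}(\id-E)$ differs from $(\rho P_\tau)P^{n_j}(\id-E)$ by a sequence that tends to zero in norm, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{S:ex}

The first two examples show that the convergence in Theorem \ref{thmA} cannot be made weak or norm convergence by any other choice of $Q$. We use the identity $\|\sigma Q^n\|=\|\sigma E\|$, $n\geq1$, which holds for every quasiautomorphism $Q$ with idempotent $E$.

\vskip0.1in
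{\bf Example.} {\em Weak convergence can fail.} Let $P$ be the lazy simple random walk, acting on $\ell^\infty(\mathbb Z)$. Then $\|\rho P^n-\rho'P^n\|\to0$ for all normal states $\rho,\rho'$, and there is no invariant normal state. Suppose that $\rho P^n-\rho Q^n\to0$ weakly for all $\rho$ and some quasiautomorphism $Q$. By Schur's theorem the convergence is in norm, and one can argue as in \cite[Section 7]{Arv}. The functional $\omega=\rho E$ is independent of the state $\rho$, so $\rho Q^n=\omega$ and $\rho P^n\to\omega$. This makes $\omega$ an invariant normal state, a contradiction.

\vskip0.1in
{\bf Example.} {\em Norm convergence can fail when there is a faithful invariant state.} Let $P$ act on $L^\infty(\mathbb T)$ as the adjoint of the isometry $f(z)\mapsto f(z^2)$ of $L^1(\mathbb T)$. Lebesgue measure is invariant, so $P$ is full, and Theorem \ref{thm:main} produces the projection onto the constants. Suppose that (\ref{Eq:norm}) held for some quasiautomorphism $Q$. Then $\|\sigma E\|=\lim_n\|\sigma P^n\|=\|\sigma\|$ for all $\sigma$, so $E=\id$ and $Q$ is invertible. Moreover $\|\rho P-\rho Q\|=\|\rho PQ^n-\rho Q^{n+1}\|\to0$. Hence $P=Q$, although $P$ is not invertible.

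\vskip0.1in
{\bf Example.} {\em The map $Q$ is not determined by eigenvectors or invariant states.} Let $u$ be a unitary operator without eigenvalues such that $u^{n_k}\to1$ strongly for some sequence $n_k\to\infty$, and let $P=\Ad u$ on $\mathcal B(H)$. There is no invariant normal state, and $\rho\mapsto\rho P$ has no eigenvectors. Nevertheless $p=1$ and $Q=P$. If $u$ is instead the bilateral shift, then $p=0$ and $Q=0$, while $P$ itself also satisfies the conclusion of Theorem \ref{thmA}. So some normalization, such as (a) and (b) of Theorem \ref{thm:main}, is needed for uniqueness.

\begin{rem}
We leave one point open. In Theorem \ref{thm:main}, the passage to subsequences allowed by Definition \ref{def:vague} is used only for the escaping part $\rho_n-p\rho_np$. It is unnecessary when $P$ is full or $M$ is atomic. We do not know whether every UCP map admits a quasiautomorphism $Q$ for which all weak$^*$ cluster points of $\rho P^n-\rho Q^n$ are singular.
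\end{rem}

\end{document}
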